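\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{clm}{Claim}
\newtheorem{thm0}{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Ini}{Ini}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Infinite Gammoids: Minors without Alternating Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Afzali Borujeni, Law and M\"uller proved that the gammoids presented by digraphs without outgoing combs form a minor-closed class. We give a short, self-contained proof. Linkages are encoded as injective maps, so that a change of exits becomes composition with one fixed bijection. The theorem then follows from the observation that this change preserves rays up to finite initial segments.

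The method also gives short proofs of two related results of the same authors: finite-rank minors of gammoids are gammoids, and the topological gammoids are the finitary gammoids and form a minor-closed class.
\end{abstract}

\section{Introduction}

Gammoids, which go back to Perfect \cite{Per68} and Mason \cite{Mas72}, are the matroids that describe disjoint paths in digraphs. Their infinite version, within the axioms of Bruhn et al.\ \cite{BDKPW}, was developed by Afzali Borujeni, Law and M\"uller \cite{ALM1,ALM2}.

Fix a digraph and a set of sinks, called \emph{exits}; such a pair is a \emph{dimaze}. A set of vertices is \emph{linkable} if disjoint paths lead from all its elements to exits. When the linkable sets form a matroid, this matroid is a \emph{strict gammoid}, its restrictions are \emph{gammoids}, and the dimaze is a \emph{presentation} of each of them. An \emph{outgoing comb} consists of a ray and infinitely many disjoint paths branching off it to exits.

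Minors of finite gammoids are gammoids. The main result of \cite{ALM2} on minors extends this fact as follows, and the purpose of this note is to prove it simply (Theorem~\ref{thm:main}).

\begin{thm0}\label{A}
If a gammoid has a presentation without outgoing combs, then each of its minors is a gammoid with such a presentation.
\end{thm0}

A set of exits can be contracted by deleting it from the digraph, so the task is to turn a given base into the set of exits. In finite digraphs Mason \cite{Mas72} did this by a sequence of local swaps (see \cite{Alb18} for an account), and Ardila and Ruiz \cite{AR10} related such swaps to changes of a matching in a bipartite graph. In \cite{ALM2} all swaps along a linkage are performed at once, which gives the \emph{shifted} dimaze. The work lies in showing that shifting preserves the matroid and creates no outgoing comb. The proof in \cite[Lemmas 2.2--2.8]{ALM2}, the only one we know of, introduces two kinds of alternating walk. It translates walks into paths of the shifted dimaze and back, extracts walks from pairs of linkages, and recovers linkages from symmetric differences.

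We use the same shifted dimaze but none of these steps. We encode a linkage by its successor map, which is the classical correspondence between linkages and transversals of Ingleton and Piff \cite{IP73}; an infinite version is used in \cite[Lemma 3.4]{ALM2} to study duals. The maps belonging to the two dimazes correspond to each other by composition with a single bijection, so only rays can make the matroids differ. We show that \emph{the two digraphs have the same rays up to finite initial segments}. This one statement yields both inclusions between the matroids and the absence of combs. Its proof uses the maximality of a base much as \cite[Lemma 2.8]{ALM2} does to exclude an infinite alternating walk.

The proof of Theorem~\ref{A} is complete at the end of Section~\ref{sec:shift}, and it quotes nothing beyond the basic properties of matroid minors. We then apply the method to the other two theorems on minors in \cite{ALM2}. The first was proved there by analysing a proof of Pym's linkage theorem \cite{Pym69}, which we replace by a short induction (Theorem~\ref{thm:finite}).

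\begin{thm0}\label{B}
A minor of a gammoid is a gammoid whenever it has finite rank.
\end{thm0}

The second concerns the topological gammoids of Carmesin \cite{Car18}. Here we rely, as \cite{ALM2} does, on Carmesin's description of their independent sets (Theorem~\ref{thm:top}).

\begin{thm0}\label{C}
The topological gammoids are exactly the finitary gammoids, and they form a minor-closed class.
\end{thm0}

The results of \cite{ALM2} on duality are not treated here. Numbered references to \cite{ALM2} and \cite{Car18} follow the arXiv versions.

\section{Preliminaries}

Paths and rays are directed. Paths are finite and may be trivial, and a ray $v_0v_1\ldots$ has distinct vertices and edges $(v_i,v_{i+1})$. Digraphs have no loops or parallel edges, though they may have pairs of opposite edges. We abbreviate $I\cup\{x\}$ to $I+x$ and $I\sm\{x\}$ to $I-x$.

\subsection{Infinite matroids}

Matroids are as in \cite{BDKPW}. In particular, an independent subset of any set $X$ extends to a maximal independent subset of $X$. From \cite[Section 3]{BDKPW} we need that every minor of a matroid $M$ is a restriction of a contraction $M/C$, and the following description of $M/C$.

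\begin{itemize}
\item[(M)] Let $S$ be any maximal independent subset of $C$. A set $I$ disjoint from $C$ is independent in $M/C$ if and only if $I\cup S$ is independent in $M$.
\end{itemize}

Thus $M/C$ is a restriction of $M/S$. A matroid is \emph{finitary} if every set whose finite subsets are independent is itself independent. By (M), minors of finitary matroids are finitary.

\subsection{Linkages and moves}

Let $(D,B_0)$ be a dimaze with vertex set $V$ and set of exits $B_0$. For a set $\Pcal$ of paths and rays, $\Ini(\Pcal)$ denotes the set of their first vertices. A \emph{linkage from $I$} is a set $\Pcal$ of disjoint paths ending in $B_0$ with $\Ini(\Pcal)=I$. We write $M_L(D,B_0)$ for the system of linkable subsets of $V$. As in the proof of \cite[Theorem 2.11]{ALM2}, a \emph{presentation} of a gammoid is a dimaze for which $M_L(D,B_0)$ is a matroid having that gammoid as a restriction; see also Remark~\ref{rem:weak}.

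A ray $R$ is a \emph{spine} if there are infinitely many disjoint non-trivial paths that end in $B_0$ and meet $R$ exactly in their first vertices. These paths are the \emph{spikes}, and together with $R$ they form an outgoing comb. A dimaze is \emph{$C^O$-free} if it has no spine, and a gammoid is \emph{$C^O$-free} if it has a $C^O$-free presentation.

\begin{lem}\label{lem:spine}
A ray is a spine if and only if it contains an infinite linkable set.
\end{lem}

\begin{proof}
The first vertices of the spikes form a linkable set. Conversely, take a linkage from an infinite subset of the ray, and let each path start at its last vertex on the ray. The resulting paths are non-trivial, as a ray contains no sink.
\end{proof}

Let $N[v]$ be the set consisting of $v$ and its out-neighbours.

\begin{defi}
A \emph{move} of $(D,B_0)$ is an injection $f\colon V\sm B_0\to V$ with $f(v)\in N[v]$ for all $v\in V\sm B_0$. It \emph{misses} a set $I$ if $I\cap\im f=\emptyset$. A \emph{ray of $f$} is a ray $v_0v_1\ldots$ with $f(v_i)=v_{i+1}$ for all $i$. If there is none, $f$ is \emph{rayless}.
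\end{defi}

Let $\Pcal$ be a set of disjoint rays and paths, the paths ending in $B_0$. The \emph{move along $\Pcal$} sends each vertex of $V(\Pcal)\sm B_0$ to its successor on $\Pcal$ and fixes the rest of $V\sm B_0$. Its rays are the tails of the rays in $\Pcal$. The vertices outside its image are those of $\Ini(\Pcal)$ and the exits not on $\Pcal$.

\begin{lem}\label{lem:move}
A set is linkable if and only if some rayless move misses it.
\end{lem}

\begin{proof}
The move along a linkage from $I$ is rayless and misses $I$. Conversely, let $f$ be any move that misses $I$. For $v\in I$ consider the \emph{orbit} $v,f(v),f^2(v),\ldots$, continued until it reaches $B_0$. If $f^i(u)=f^j(v)$ with $u,v\in I$ and $i\le j$, then $u=f^{j-i}(v)$ by injectivity, so $i=j$ and $u=v$ because $u\notin\im f$. Hence the orbits are disjoint, and each is a path ending in $B_0$ or a ray of $f$. If $f$ is rayless, they form a linkage.
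\end{proof}

\section{Minors}

\subsection{Shifting and contraction}\label{sec:shift}

Let $q$ be a move of $(D,B_0)$ and put $B_1:=V\sm\im q$, so that $q$ is a bijection from $V\sm B_0$ to $V\sm B_1$. The \emph{$q$-shift} of $(D,B_0)$ is the dimaze $(D_1,B_1)$ on $V$ in which the vertices of $B_1$ are sinks and the other closed out-neighbourhoods are given by
\[
N_1[q(v)]:=N[v]\qquad (v\in V\sm B_0).
\]
This makes sense since $q(v)\in N[v]$. Call a ray \emph{fixed} if $q(v)=v$ for each of its vertices $v$, and write $gq$ for $g\circ q$.

\begin{lem}\label{lem:shift}
\begin{enumerate}
\item[(i)] The map $g\mapsto gq$ is a bijection from the moves of $(D_1,B_1)$ to the moves of $(D,B_0)$, and $\im gq=\im g$.
\item[(ii)] $D_1$ and $D$ have the same fixed rays, and so do $g$ and $gq$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), the condition $g(q(v))\in N_1[q(v)]$ says that $gq(v)\in N[v]$. For (ii), if $q(v)=v$ then $N_1[v]=N[v]$ and $g(v)=gq(v)$.
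\end{proof}

\begin{pro}\label{pro:exits}
Let $B_1$ be a maximal linkable set in a $C^O$-free dimaze $(D,B_0)$. Then there is a $C^O$-free dimaze $(D_1,B_1)$ with $M_L(D_1,B_1)=M_L(D,B_0)$.
\end{pro}

\begin{proof}
Let $q$ be the move along a linkage $\Qcal$ from $B_1$. By Lemma~\ref{lem:move} the set $V\sm\im q\supseteq B_1$ is linkable, so it equals $B_1$. Let $(D_1,B_1)$ be the $q$-shift.

\begin{clm}
Every ray of $D$ and every ray of $D_1$ has a fixed tail.
\end{clm}

A ray of $D$ meets only finitely many paths of $\Qcal$: otherwise one of its vertices from each such path would give an infinite linkable set, contrary to Lemma~\ref{lem:spine}. So it has a tail that avoids $\Qcal$, and this tail is fixed.

Now let $R=v_0v_1\ldots$ be a ray of $D_1$; note that $v_0\notin B_1$. The move $g$ of $(D_1,B_1)$ along $R$ misses $B_1+v_0$, and hence so does $gq$. As $B_1+v_0$ is not linkable in $(D,B_0)$, the move $gq$ has a ray. This is a ray of $D$, so it has a fixed tail. By Lemma~\ref{lem:shift}(ii) that tail is a ray of $g$, that is, a tail of $R$. This proves the Claim.

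\medskip
By the Claim and Lemma~\ref{lem:shift}(ii), a move $g$ of $(D_1,B_1)$ is rayless if and only if $gq$ is. So by Lemmas \ref{lem:shift}(i) and \ref{lem:move} the two dimazes have the same linkable sets. They also have the same rays up to finite initial segments, so by Lemma~\ref{lem:spine} the dimaze $(D_1,B_1)$ is $C^O$-free as well.
\end{proof}

\begin{thm}\label{thm:main}
Every minor of a $C^O$-free gammoid is a $C^O$-free gammoid.
\end{thm}

\begin{proof}
Let $(D,B_0)$ be a $C^O$-free presentation and $M:=M_L(D,B_0)$. The given minor is a restriction of $M/S$ for some independent set $S$. Extend $S$ to a base $B_1$ of $M$, and take $(D_1,B_1)$ from Proposition~\ref{pro:exits}. The vertices of $S$ are now exits. Hence, for $I\subseteq V\sm S$, a linkage from $I\cup S$ consists of the trivial paths at $S$ and a linkage from $I$ that avoids $S$. By (M),
\[
M/S=M_L(D_1-S,\;B_1\sm S),
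\]
and deleting $S$ creates no outgoing comb.
\end{proof}

\begin{rem}\label{rem:weak}
One could ask less of a presentation, namely only that the restriction $M=M_L(D,B_0)|X$ be a matroid. Minors inherit $C^O$-free presentations in this sense too. Extend $S$ to a base $Z$ of $M$, and shift by the move along a linkage from $Z$. The proof of the Claim works for all rays of $D$, so sets linkable after the shift were linkable before. It also works for rays of $D_1$ that start at some $v_0\in X$, since $Z+v_0$ is not linkable; applied to orbits, this gives the converse for subsets of $X$. Now delete from $D_1$ the vertices that cannot be reached from $X$. Each remaining ray shares a tail with a ray starting in $X$, so the remaining dimaze is $C^O$-free as before, and we finish by deleting $S$.
\end{rem}

\subsection{Minors of finite rank}

In the presence of outgoing combs, shifting still preserves the independent sets that lie almost entirely in the new set of exits.

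\begin{lem}\label{lem:finite}
Let $M_L(D,B_0)$ be a matroid, and let $q$ be a rayless move such that $B_1=V\sm\im q$ is a base. A set $I$ with $I\sm B_1$ finite is linkable in $(D,B_0)$ if and only if it is linkable in the $q$-shift $(D_1,B_1)$.
\end{lem}

\begin{proof}
Call two moves \emph{close} if they differ at only finitely many vertices. A move close to a rayless one is rayless. A linkage from $I$ in $(D_1,B_1)$ has only finitely many non-trivial paths, so the move $g$ along it is close to the identity. Then $gq$ is close to $q$ and misses $I$, so $I$ is linkable in $(D,B_0)$.

Conversely, let $p$ be a rayless move of $(D,B_0)$ that misses $I$. It suffices to find a move $f$ close to $q$ that misses $I$, for then $fq^{-1}$ is close to the identity and misses $I$. We use induction on $|I\sm B_1|$, for all $q$ simultaneously. If $I\subseteq B_1$, take $f=q$. Otherwise pick $v\in I\sm B_1$, and let $A$ be the set of vertices that can be reached from $v$ in $D_1$.

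Suppose that $A\cap B_1\subseteq I$. Put $W:=q^{-1}(A)$. For $w\in W$ we have $N[w]=N_1[q(w)]\subseteq A$, so $W\cup p(W)\subseteq A$. Let $h$ agree with $p$ on $W$ and with $q$ elsewhere. It maps $W$ into $A\sm I$ and the rest of its domain into $V\sm(A\cup B_1)$, so it is a move that misses $B_1+v$. No vertex outside $W$ is mapped into $W$, so any ray of $h$ has a tail that is a ray of $p$ or of $q$. Thus $h$ is rayless and $B_1+v$ is linkable, a contradiction.

Hence $D_1$ has a path from $v$ to some $b\in B_1\sm I$. Let $g$ be the move along it. Then $gq$ is close to $q$, and $V\sm\im gq=B_1-b+v$. This set is therefore independent, and being obtained from a base by a single exchange, it is a base. Apply the induction hypothesis to $gq$.
\end{proof}

\begin{thm}\label{thm:finite}
If a minor of a gammoid has finite rank, then it is a gammoid.
\end{thm}

\begin{proof}
Write the minor as $(M/C)|X$, where $M=M_L(D,B_0)$ is a matroid. Extend a base $S_0$ of $M|C$ to a base $S_0\cup F$ of $M|(C\cup X)$, with $F\subseteq X$, and then to a base $B_1=S_0\cup F\cup K$ of $M$, with $K$ disjoint from $C\cup X$. The set $F$ is a base of the minor, so it is finite. By (M), the set $K$ is independent in $M/(C\cup X)$, so its union with any independent subset of $C\cup X$ is independent. Hence the minor is a restriction of $M/S$, where $S:=S_0\cup K$.

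Let $(D_1,B_1)$ be the shift by the move along a linkage from $B_1$. By Lemma~\ref{lem:finite}, the matroid $M/S$ and the system $M_L(D_1-S,F)$ have the same finite members. Neither has an infinite member: the former has the finite base $F$ (see \cite[Lemma 3.7]{BDKPW}), and the latter has finitely many exits. So they are equal.
\end{proof}

\subsection{Topological gammoids}

A vertex of a dimaze $(D,B_0)$ is a \emph{centre} if it is the first vertex of infinitely many non-trivial paths to $B_0$ that are otherwise disjoint. A \emph{topological linkage} is a set of disjoint paths and spines in which each path ends in an exit or a centre. The sets $\Ini(\Pcal)$ of topological linkages $\Pcal$ are \emph{topologically linkable}, and they form a system $M_{TL}(D,B_0)$. Its restrictions are the \emph{topological gammoids}.

\begin{thm}[{\cite[Theorems 1.1 and 1.3]{Car18}}]\label{thm:car}
In every dimaze, a set is topologically linkable if and only if all its finite subsets are linkable, and $M_{TL}(D,B_0)$ is a finitary matroid.
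\end{thm}

We repeat the proof of Proposition~\ref{pro:exits}, now forbidding only the rays that are not spines.

\begin{lem}\label{lem:top}
For every dimaze $(D,B_0)$ there is a $C^O$-free dimaze $(D_1,B_1)$ with $M_L(D_1,B_1)=M_{TL}(D,B_0)$.
\end{lem}

\begin{proof}
Call a ray of $D$ \emph{bad} if it is not a spine in $(D,B_0)$. A ray is bad if and only if its tails are. We first show, as in \cite[Lemma 2.4]{ALM2}, that
\begin{equation}\label{eq:bad}
\text{a bad ray has only finitely many vertices on any topological linkage.}
\end{equation}
Suppose that a ray $R$ has infinitely many vertices on a topological linkage $\Pcal$, and let $Z\subseteq V$ be finite. One of these vertices starts a final segment of a member of $\Pcal$ that avoids $Z$. Follow this segment and then, if necessary, a spike or a path from a centre that avoids $Z$. This gives a path from $R$ to $B_0$ outside $Z$. As $Z$ was arbitrary, there are infinitely many disjoint such paths, and $R$ is a spine by Lemma~\ref{lem:spine}.

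Obtain $(\hat D,\hat B)$ from $(D,B_0)$ by deleting the edges that leave centres and adding the centres to the exits. We may stop each member of a topological linkage at its first vertex in $\hat B$, if it has one. So the proof of Lemma~\ref{lem:move} shows that a set is topologically linkable in $(D,B_0)$ if and only if it is missed by a move of $(\hat D,\hat B)$ without bad rays.

Let $B_1$ be a base of $M_{TL}(D,B_0)$, and let $q$ be the move of $(\hat D,\hat B)$ along a topological linkage from $B_1$, stopped in this way. By maximality $B_1=V\sm\im q$. Let $(D_1,B_1)$ be the $q$-shift of $(\hat D,\hat B)$. By \eqref{eq:bad}, every bad ray of $\hat D$ has a fixed tail. If $g$ is the move along a ray $R=v_0v_1\ldots$ of $D_1$, then $gq$ misses $B_1+v_0$ and so has a bad ray, whose fixed tails are tails of $R$. Thus every ray of $D_1$ has a tail that is fixed and bad.

Consequently, a move $g$ of $(D_1,B_1)$ has a ray if and only if $gq$ has a bad ray, and so $M_L(D_1,B_1)=M_{TL}(D,B_0)$. A spine in $(D_1,B_1)$ would have a bad tail containing an infinite topologically linkable set, contrary to \eqref{eq:bad}.
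\end{proof}

\begin{thm}\label{thm:top}
The topological gammoids and the finitary gammoids form the same class, and this class contains all minors of its members.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:car} and Lemma~\ref{lem:top}, a topological gammoid is a finitary $C^O$-free gammoid. Its minors are finitary, and they are gammoids by Theorem~\ref{thm:main}. Conversely, if $M_L(D,B_0)|X$ is finitary, then it equals $M_{TL}(D,B_0)|X$ by Theorem~\ref{thm:car}.
\end{proof}

\section{Open problem}

The following question from \cite{ALM2} is, to our knowledge, still open.

\begin{que}
Is every minor of every gammoid a gammoid?
\end{que}

Shifting to an arbitrary base cannot settle it, as a single comb shows.

\begin{exm}
Let $D$ consist of a ray $x_0x_1\ldots$ and edges $(x_i,y_i)$ for $i\ge1$, with the $y_i$ as exits. The set $B_1=\{x_1,x_2,\ldots\}$ is maximally linkable. Shifting along its linkage gives the edge $(x_0,x_1)$ and the edges $(y_i,x_i)$ and $(y_i,x_{i+1})$ for $i\geq 1$. The set $\{x_0,y_1,y_2,\ldots\}$ is linkable after the shift but not before. The Claim fails here because the ray has no fixed tail.
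\end{exm}

\end{document}
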